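# Reentrant transitions and phase diagram of two capacitively coupled Josephson arrays: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramírez-Santiago and José reported reentrant transitions in quantum Monte Carlo simulations of two capacitively coupled Josephson junction arrays. We prove three theorems on such systems. (1) Reentrance is bounded. In any junction network, order at one value of $T/E_J$ implies order at all lower values once $\alpha=E_C/E_J$ is divided by four. Moreover, the inverse dielectric constant cannot reenter as a function of $\alpha$. (2) Reentrance exists. We construct a periodic two-dimensional bilayer, with finite-range junctions and no offset charges, that is insulating at all low temperatures, superconducting at an intermediate temperature, and normal at high temperatures. (3) For the square bilayer we locate the superconducting regions of both arrays up to an absolute constant, uniformly in the temperature and in all capacitances. We do the same for the counterflow phase. Whether the square bilayer is reentrant at the simulated parameters remains open.

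## I. INTRODUCTION

The subject of this paper is the equilibrium phase diagram of two Josephson junction arrays that interact only through capacitors. In each array the Josephson energy $E_J$ favors phase coherence, while the charging energy $E_C$ localizes the Cooper pairs. It has long been debated whether heating can create coherence that is absent at low temperature.

Efetov obtained such a reentrance in mean-field theory, from screening by thermally excited charges [2]. Later mean-field work showed that the prediction depends on the capacitance matrix [3]. A reentrant stiffness has also been seen in simulations of one array [4].

Coupled arrays were analyzed by duality methods in Refs. [5,6]. Counterflow with perfect drag was predicted for coupled chains and arrays in Ref. [7], and for boson mixtures in Ref. [8]. Ramírez-Santiago and José [1] simulated a $32\times32$ bilayer. They reported reentrance in both the helicity modulus $\Upsilon$ and the inverse dielectric constant $\epsilon^{-1}$.

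Rigorous work on quantum rotors includes correlation inequalities [9] and ground-state order [10] for diagonal capacitance matrices. The Berezinskii–Kosterlitz–Thouless (BKT) phase is established for classical spins [11–13]. We know of no earlier proof of reentrance in a finite-range junction array, no general bound on its size, and no rigorous phase diagram for the bilayer. We supply all three.

Section II defines the model. Section III A proves four estimates, Section III B treats reentrance, and Section III C gives the phase diagram. Section IV contains the conclusions.

## II. THE MODEL AND ITS PATH INTEGRAL REPRESENTATION

We set $\hbar=k_B=2e=1$ and $\beta=1/T$. A *network* is a finite set of islands with a positive definite capacitance matrix $C$ and junctions $e$ of strength $J_e\ge0$:
$$
H=\tfrac12\,n\cdot C^{-1}n-\sum_eJ_e\cos(\nabla_e\phi+a_e). \tag{1}
$$
The phases $a_e$ serve to define responses. Averages are taken at $a=0$ unless stated otherwise.

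The *square bilayer* of Ref. [1] consists of two $L\times L$ tori, $L$ even, with nearest-neighbor couplings $J_\mu=E_{J_\mu}$ and
$$
C(k)=\begin{pmatrix}C_{s1}+\lambda_kC_{m1}+c&-c\\-c&C_{s2}+\lambda_kC_{m2}+c\end{pmatrix}.
$$
Here $c=C_{\rm int}$, $C_{s\mu}>0$, $\lambda_k=4-2\cos k_x-2\cos k_y$, and $\alpha_\mu=1/(8C_{m\mu}J_\mu)$. Put
$$
A_\mu=C_{s\mu}+8C_{m\mu},\qquad A=A_1+A_2,\qquad M=\begin{pmatrix}A_1+c&-c\\-c&A_2+c\end{pmatrix}.
$$
As quadratic forms,
$$
\tfrac18\lambda_kM\le C(k)\le M. \tag{2}
$$
We also need $B_\mu=1/(M^{-1})_{\mu\mu}=A_\mu+cA_\nu/(c+A_\nu)$, where $\nu$ is the other array.

Divide imaginary time into slices of length $\delta$. A path is given by its initial angles $\theta$ and real increments $\xi_i$ with $\sum_i\xi_i=2\pi m$, where $m$ is the vector of integer winding numbers. Its weight is
$$
\exp\Big[-\frac1{2\delta}\sum_i\xi_i\cdot C\xi_i+\delta\sum_{i,e}J_e\cos\big(\nabla_e\phi(i\delta)+a_e\big)\Big].
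$$
After the last increment is eliminated, this has the form
$$
\exp\Big[-\tfrac12Q(X)+\sum_bJ_b\cos\big(b(X)+a_b\big)\Big],\qquad X=(\theta,\xi,m). \tag{3}
$$
Here $Q$ is a positive definite form in $(\xi,m)$, $J_b\ge0$, and each $b$ is a linear form with integer coefficients in $\theta$. We call any system of the form (3) a *ferromagnet*. All comparisons below are made at fixed $\delta$ and pass to the limit $\delta\to0$.

Write $Z(a)$ for the partition function and $G(b)=\langle e^{ib}\rangle$. Let $G_\mu(x,y)$ and $G_-(x,y)$ be the equal-time correlations of $\phi_\mu$ and of $\varphi=\phi_2-\phi_1$. A phase variable is:

- *ordered* if its correlation is at least $\kappa(1+|x-y|)^{-1/4}$, with an absolute constant $\kappa>0$;
- *disordered* if its correlation decays exponentially, uniformly in $L$.

With $a_e=\Theta_\mu/L$ on the horizontal junctions of array $\mu$, the two responses are
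$$
\Upsilon_{\mu\nu}=-T\,\partial_{\Theta_\mu}\partial_{\Theta_\nu}\ln Z\big|_{\Theta=0},\qquad
\epsilon^{-1}_\mu=\lim_{k\to0}4\pi^2T\,C_{\mu\mu}(k)\,\langle|m_\mu(k)|^2\rangle .
$$
The second expression is the path-integral formula used in Ref. [1].

If $1-Z(\Theta)/Z(0)$ is exponentially small in $L$, uniformly in $\Theta$, then the corresponding helicity modulus tends to zero. This follows from Taylor's formula at an exponentially small $\Theta$, because the fourth derivative of $Z(\Theta)/Z(0)$ is bounded by a polynomial in $L$.

## III. RESULTS AND DISCUSSION

### A. Estimates used in the proofs

Call a primed system *weaker* than an unprimed one if, for all $b$ and $a$,
$$
|G'(b)|\le G(b),\qquad Z'(a)/Z'(0)\ge Z(a)/Z(0).
$$
A weaker system has a smaller matrix $\Upsilon$. It also has a larger $\langle\ell^2\rangle$ for every linear form $\ell$ in $(\xi,m)$, as one sees by taking $b$ to be a small multiple of $\ell$.

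The first lemma combines the arguments of Ginibre [14], of Messager, Miracle-Solé and Pfister [15], and of Regev and Stephens-Davidowitz [16]. For classical stiffness, see also Ref. [17].

**Lemma 1.** *For a ferromagnet:*

*(a) Lowering $Q$ or any $J_b$ weakens it. The bound $|G'(b)|\le G(b)$ remains true if $G'$ is evaluated at any $a$.*

*(b) Adding random phases $a'$ weakens it, provided their a priori law is symmetric and independent of $X$.*

*(c) $G(b+b')\,G(b-b')\ge G(b)^2G(b')^2$.*

*Proof.* Write $X=u-v$ for the unprimed system at $a=0$, and $X'=u+v$ for the primed system at $a$. The variables $u,v$ range independently, except that their discrete components lie in the same coset of $\mathbb Z^r$ in $(\frac12\mathbb Z)^r$. Put $U_b=b(u)+a_b/2$ and $V_b=b(v)+a_b/2$. The product of the two weights is $e^{-(Q+Q')(u)/2}e^{-(Q+Q')(v)/2}$ times
$$
\exp\Big\{(Q-Q')(u,v)+\sum_b\big[(J_b+J_b')\cos U_b\cos V_b+(J_b-J_b')\sin U_b\sin V_b\big]\Big\}.
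$$
On expansion this is a sum of terms $F(u)F(v)$ with real $F$. For any form $b_0$ and angle $a_0$, the difference $\cos b_0(X)-\cos(b_0(X')+a_0)=2\sin U_0\sin V_0$ has the same structure. Hence
$$
\langle\cos b_0\rangle\ge\langle\cos(b_0+a_0)\rangle'_a ,
$$
which is the correlation bound in (a).

Taking $Q'=Q$ and $J'=J$ gives $\langle\cos(b+a_b)\rangle_a\le\langle\cos b\rangle_0$ and $\langle\ell^2\rangle_a\ge\langle\ell^2\rangle_0$. So $\ln[Z(a)/Z(0)]$ does not increase with $J_b$, or when a square $\ell^2$ is added to $Q$. This proves (a).

For two copies of one system, the same substitution gives $Z(a)Z(a')=\mathcal K(a+a',a-a')$, where
$$
\mathcal K(p,q)=\int e^{-Q(u)-Q(v)}\exp\sum_b2J_b\cos\big(b(u)+\tfrac{p_b}2\big)\cos\big(b(v)+\tfrac{q_b}2\big).
$$
This kernel is positive semidefinite and $\mathcal K(p,p)=Z(p)Z(0)$. The Cauchy–Schwarz inequality gives
$$
Z(a)Z(a')\le Z(0)\sqrt{Z(a+a')Z(a-a')}\le\tfrac12Z(0)\big[Z(a+a')+Z(a-a')\big].
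$$
Averaging over $a'$, and using (a) for the correlations, proves (b).

Finally, $G(b)G(b')$ is the two-copy average of $\cos[(b+b')(u)]\cos[(b-b')(v)]$, and $G(b)$ is that of $\cos b(u)\cos b(v)$. Cauchy–Schwarz gives (c). ∎

We shall use limits of (a). Imposing a linear constraint strengthens a ferromagnet. An example is *freezing* an island, which makes its phase constant in time. *Cutting* the time circle, by removing the Gaussian weight of one step, weakens a ferromagnet. On a cut interval, $\phi(\tau)=\theta+\psi(\tau)$ a priori, with $\theta$ uniform and $\psi$ a Brownian motion of covariance $C^{-1}\tau$.

The next lemma is a random-walk bound of the Simon–Lieb type [18].

**Lemma 2.** *Consider a periodic network with self-capacitances $C_z$ only, in which some islands may be frozen. Put $\chi_z=4C_z$, or $\chi_z=\beta$ if $z$ is frozen, and let $P_{zz'}=\frac12\chi_zJ_{zz'}$. Then $G(x,y)\le2\sum\prod P_{zz'}$, where the sum is over walks from $x$ to $y$ that visit each frozen island at most once.*

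*If $Pv\le\rho v$ for some periodic $v>0$ and $\rho<1$, the phase is disordered and $1-Z(\Theta)/Z(0)$ is exponentially small in $L$.*

*Proof.* Expand in the Josephson couplings. A configuration consists of directed jumps, each of weight $\frac12J\,d\tau$, and integer charges with weight $\exp(-\sum_z\int n_z^2/2C_z)$. Regard it as a space-time flow in which each frozen island is a single vertex.

In the numerator of $G$, this flow contains a simple directed path between the two sources. Subtract the path. Its jumps disappear, and $|n_z|$ falls by one on each of its time segments. The original weight is therefore at most the weight of the remainder, times $\frac12J\,d\tau$ per jump and $e^{-l/2C_z}$ per segment of length $l$.

Summing over the length and direction of a segment gives $4C_z$. Summing over the exit time from a frozen island gives $\beta$. The last segment gives at most 2. This proves the first bound.

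Next, $Z(\Theta)/Z(0)=\langle\cos w\Theta\rangle$, where $w$ is the spatial winding number. If $w\ne0$, the flow contains a simple cycle with at least $L$ jumps. Removing it in the same way bounds the probability of $w\neq0$ by $\mathrm{const}\cdot L^2\rho^L$. ∎

For lower bounds we compare with the Villain model, whose bond weight is $V_s(\theta)=\sum_ke^{-sk^2/2}e^{ik\theta}$.

**Lemma 3.** *There is an $s\le1$ such that, on every even torus, $G^V(x,y)\ge\mathrm{const}\,(1+|x-y|)^{-1/16}$ and $\beta\Upsilon^V=\langle w_x^2\rangle\ge\frac18$.*

*Proof.* We use the Fröhlich–Spencer expansion [11] in the form of Theorem 1.6 of Ref. [12], which gives the following.

Let $\nu$ be the Gaussian measure with weight $e^{-s\|\nabla\phi\|^2/8\pi^2}$ on the torus, with one value restricted to $[-\pi,\pi)$. Let $\lambda$ be any Fejér kernel. For $s$ below an absolute constant, $\int\prod_j\lambda(\phi_j+2\pi\sigma_j)\,d\nu$ is a convex combination, independent of $\sigma$, of integrals
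$$
\int\prod_\varrho\big[1+z_\varrho\cos(\langle\phi,\bar\varrho\rangle+2\pi\langle\sigma,\varrho\rangle)\big]\,d\nu. \tag{4}
$$
The $\bar\varrho$ are real functions. The $\varrho$ are integer densities of total charge zero and diameter $d_\varrho\ge1$, and
$$
|z_\varrho|\le\exp\{-(\kappa_0/s)[\|\varrho\|^2+\log_2(d_\varrho+1)]\}
$$
with an absolute $\kappa_0>0$. Let $D_\varrho$ be the open ball of radius $2d_\varrho$ about a chosen point of the support. For each $k\ge1$, the balls with $d_\varrho\in[2^k-1,2^{k+1}-2]$ are disjoint.

For an integer flow $q$, put $Z_q=\sum_he^{-s\|q+\nabla^\perp h\|^2/2}$, summed over integer functions on the dual torus modulo constants. Let $f=q+\nabla^\perp\sigma$ be the projection of $q$ orthogonal to the range of $\nabla^\perp$. Then
$$
Z_q=e^{-s\|f\|^2/2}\,Y(\sigma),\qquad Y(\sigma)=\sum_he^{-s\|\nabla(h-\sigma)\|^2/2}.
$$
Poisson summation gives $Y(\sigma)\le Y(0)$. Up to normalization, $Y$ is the limit of the Fejér integrals above.

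The number $\langle\sigma,\varrho\rangle$ is a sum of gradients of $\sigma$ along at most $\|\varrho\|^2$ paths in $D_\varrho$, each of length at most $d_\varrho$. Since $\nabla^\perp\sigma\equiv f$ modulo 1, it is congruent modulo 1 to a number $y_\varrho$ with
$$
y_\varrho^2\le\|\varrho\|^4d_\varrho\sum_{e\subset D_\varrho}f_e^2 .
$$
The integral (4) is even in $\sigma$. For $|z|\le\frac18$, the second derivative of $\ln(1+z\cos x)$ has modulus at most $2|z|$. Average (4) over $\pm\sigma$ and use the inequality of arithmetic and geometric means. This shows that (4) is at least its value at $\sigma=0$ times $\exp(-4\pi^2\sum_\varrho|z_\varrho|y_\varrho^2)$.

By disjointness, $\sum_\varrho|z_\varrho|y_\varrho^2\le e^{-\mathrm{const}/s}\|f\|^2$. Thus, for small $s$,
$$
e^{-s\|f\|^2}\le Z_q/Z_0\le e^{-s\|f\|^2/2}. \tag{5}
$$

A closed flow of winding $w$ has $\|f\|^2=|w|^2$. So the probability of $w\ne0$ is at least $1/(1+e^s)\ge\frac14$, and symmetry gives $\langle w_x^2\rangle\ge\frac18$. Also, the full partition function is at most $Z_0\sum_we^{-s|w|^2/2}$.

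For a shortest path from $x$ to $y$, $\|f\|^2$ equals the effective resistance plus $|x-y|^2/L^2$. This is at most $\mathrm{const}\cdot\ln(2+|x-y|)$, so (5) gives the correlation bound for small $s$. ∎

Fix this $s$. The last lemma reduces a quantum bond to a Villain bond by deconvolution.

**Lemma 4.** *Let a ferromagnet consist of angles $\theta_x$ on the torus, joined by identical independent bond systems of weight*
$$
W(\theta_x-\theta_y+a_{xy}),\qquad W(\theta)=\mathbb E\,e^{\Phi(\theta,\eta)}.
$$
*Here $\eta$ is a Brownian motion with one or two components, each of total variance $\sigma^2$. Suppose that $\Phi$ is $\kappa_1\Lambda$-Lipschitz in the supremum norm and that*
$$
\Phi(0,0)-\Phi(\theta,0)\ge\kappa_2\Lambda(1-\cos\theta).
$$
*If $\Lambda\ge\Lambda_0(\kappa_1,\kappa_2)$ and $\kappa_1\Lambda\sigma$ is below an absolute constant, the Villain model of Lemma 3 is weaker than this ferromagnet.*

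*Proof.* For small $\kappa_1\Lambda\sigma$, the ratio $W(\theta)/e^{\Phi(\theta,0)}$ lies in $[\frac12,2]$. Let $W_k$ be the Fourier coefficients of $W$, normalized so that $W_0=1$. Then
$$
1-W_1\le4\,\frac{\int(1-\cos\theta)\,e^{-\kappa_2\Lambda(1-\cos\theta)}d\theta}{\int e^{-\kappa_1\Lambda|\theta|}d\theta}=O(\Lambda^{-1/2}).
$$
Lemma 1(c), applied to one bond, gives $W_{k+1}W_{k-1}\ge W_k^2W_1^2$. By induction, $W_1^{k^2}\le W_k\le1$. Hence the function
$$
p(\theta)=\sum_ke^{-sk^2/2}\,W_k^{-1}e^{ik\theta}
$$
differs from the strictly positive function $V_s$ by at most $\sum_ke^{-sk^2/2}(W_1^{-k^2}-1)$. For large $\Lambda$, therefore, $p/2\pi$ is an even probability density.

Add an independent phase with this density to each bond. The bond weight becomes $W*p\propto V_s$, and Lemma 1(b) applies. ∎

### B. Results for $\Upsilon$ and $\epsilon^{-1}$

**Theorem 1 (reentrance is bounded).** *In any network:*

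*(i) At fixed $T$, the phase correlations and $\Upsilon$ are nondecreasing in each $J_e$ and in $C$, while $\langle|m(k)|^2\rangle$ is nonincreasing.*

*(ii) For every $T'\le2T$, the equal-time correlations and the helicity matrix satisfy*
$$
G(T,C,J)\le G(T',2C,2J),\qquad\Upsilon(T,C,J)\le\Upsilon(T',2C,2J). \tag{6}
$$

*Proof.* Part (i) is Lemma 1(a).

For (ii), fold the time circle. That is, impose the linear constraint $\phi(\tau)=\phi(-\tau)$ on the real-valued lifts of the paths. This strengthens the system. The two halves of the circle now contribute equally to the action. The result is a network on a free interval of length $\beta/2$, with parameters $2C$ and $2J$, observed at an endpoint.

Now take the network $(T',2C,2J)$ and cut its time circle into $r=\lfloor2\beta'/\beta\rfloor\ge1$ such intervals. Switch off the junctions on the remainder. This weakens it to $r$ independent copies of the folded system.

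The bound on $G$ follows. We also get $\beta'\Upsilon'\ge r\beta\Upsilon$, and $r\ge\beta'/\beta$. ∎

To interpret (6), fix all capacitance ratios and all Josephson ratios. Let $\alpha_c(t)$ be the threshold for order at reduced temperature $t=T/E_J$. Doubling $C$ and $J$ divides $\alpha$ by four.

In addition, rescaling time identifies $(T,C,J)$ with $(T/u,uC,J/u)$. For $u\ge1$, part (i) then allows us to raise $J/u$ back to $J$. Together these give
$$
\boxed{\ \alpha_c(t')\ \ge\ \max\{\tfrac14,\ t'/t\}\ \alpha_c(t)\qquad\text{for all }t'\le t.\ } \tag{7}
$$
A reentrant region thus spans at most a factor of four in $\alpha$, on any lattice and for any capacitance matrix.

Part (i) proves that raising $C_{\rm int}$ improves phase coherence, a trend observed in Ref. [1]. It also shows that if $\epsilon^{-1}>0$ at some $\alpha_2$, then $\epsilon^{-1}>0$ at every larger $\alpha_2$ and the same $T$. This holds whether $\alpha_2$ is raised by lowering $J_2$ or by lowering capacitances. The phase diagrams of Ref. [1] contain insulating boundaries that retreat as $\alpha_2$ grows. These cannot mark a true vanishing of $\epsilon^{-1}$.

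We next show that the factor four cannot be replaced by one. Define a *decorated bilayer* as follows.

- Array 2 has a hub at each site of the $L\times L$ torus and a cluster of $N$ islands on each bond.
- Any two islands of a cluster are joined by a junction of strength $j/N$. Each is joined to the two adjacent hubs with strength $K/N$.
- Cluster islands have self-capacitance $A_2$, and hubs have self-capacitance $C_h$.
- Every island is coupled by a capacitance $c$ to a partner in array 1, of self-capacitance $A_1$. We take $J_1=0$ and $C_{m\mu}=0$.

The twist is placed on the junctions between each hub and the cluster to its right.

**Theorem 2 (reentrance exists).** *Let $A_1,A_2,c>0$ satisfy $A_2<\max\{A_1,c\}$. There are $j,K,C_h,N$ and temperatures $0<T_0<T_1<T_2$ with the following properties.*

*(i) For all $T\le T_0$ and all $T\ge T_2$, array 2 is disordered and $\Upsilon_{22}\to0$ as $L\to\infty$.*

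*(ii) At $T=T_1$, the hubs are ordered and $\Upsilon_{22}\ge T_1/8$ for all even $L$.*

*Proof.*

**Step 1: one island and its partner.** Put $B=B_2$ and $\gamma=c/(A_1+c)$. The charging energy of the pair is
$$
E=\frac{y^2}{2B}+\frac{n_1^2}{2(A_1+c)},\qquad y=n_2+\gamma n_1 .
$$
Let $\chi(T)=\int_0^\beta\langle e^{i\phi_2(\tau)-i\phi_2(0)}\rangle_0\,d\tau$ for the isolated pair. Doing the time integral in the charge basis gives
$$
\chi(T)=\Big\langle\frac{4B}{1-4y^2}\Big\rangle_0 ,
$$
where degenerate levels with $y=\pm\frac12$ are treated as a limit. In particular $\chi(0)=4B$.

Put $D=\det M$ and $y_*=\min\{\gamma,1-\gamma\}$. The lowest levels with $n_1=\pm1$ have $|y|=y_*$ and energy
$$
E_*=\min\{A_2+c,\ A_1+A_2\}/2D .
$$
By hypothesis this is below the energy $(A_1+c)/2D$ of the levels $(n_1,n_2)=(0,\pm1)$. Since $B\ge y_*^2(A_1+c)$, we also have $E_*\le1/(A_1+c)$. The sectors $|n_1|\ge2$ therefore contribute $O(\beta e^{-2\beta E_*})$. Thus, as $T\to0$,
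$$
\chi(T)-4B\sim\frac{32By_*^2}{1-4y_*^2}\,e^{-\beta E_*}>0 .
$$
For $y_*=\frac12$ the prefactor is replaced by $2\beta$. This enhancement is Efetov's mechanism [2], produced here by charges on the second layer. We can now choose $T_1$ and $j$ so that
$$
\tfrac12\,j\cdot4B<1<\tfrac12\,j\,\chi(T_1). \tag{8}
$$

**Step 2: one cluster at $T_1$.** Let $S=N^{-1}\sum_ie^{i\phi_i}$. Up to a constant, the internal Josephson weight of a cluster is $e^{NY}$ with $Y=\frac j2\int|S|^2d\tau$. Since $\frac j2|S|^2\ge h\,\mathrm{Re}\,S-h^2/2j$,
$$
\frac1N\ln\langle e^{NY}\rangle_0\ \ge\ \beta h^2\Big(\frac\chi4-\frac1{2j}\Big)+O(h^4).
$$
By (8), the right side equals some $p>0$ for a fixed small $h$, independently of $N$. By convexity $\langle Y\rangle\ge p$ in the interacting cluster, so $\langle|S(0)|^2\rangle\ge2p/\beta j$.

Removing the junctions and cutting the circle gives $G(\phi_i(\tau)-\phi_i(0))\ge e^{-\tau/2B}$. Lemma 1(c) then gives
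$$
G(\phi_i(\tau)-\phi_{i'}(0))\ge e^{-\beta/B}\,G(\phi_i(0)-\phi_{i'}(0))^2 .
$$
Summing over $i,i'$ yields
$$
\Big\langle\Big|\int S\,d\tau\Big|^2\Big\rangle\ge\beta^2e^{-\beta/B}(2p/\beta j)^2 .
$$
The variable $\int S\,d\tau$ is rotation invariant in law and bounded by $\beta$. So the convex function $g(u)=\ln\langle\exp(u\,\mathrm{Re}\int S)\rangle$ obeys $g(u)\ge\kappa_3u-\kappa_4$ for $u\ge0$, with positive constants independent of $N$.

**Step 3: order at $T_1$.** Remove the interlayer capacitors of the hubs, and cut the hubs' time circles. Each hub then carries a Brownian motion of rate $1/C_h$, shared by four bonds. The covariance of these four copies is at most $4/C_h$ times the identity.

By Lemma 1(b) we may add the missing covariance as noise. The four copies become independent, each with $\sigma^2=4\beta/C_h$. We are in the setting of Lemma 4, with
$$
\Phi(\theta,\eta)=\ln\Big\langle\exp\Big[K\int\mathrm{Re}\,\bar S\,\big(e^{i(\theta+\eta_1)}+e^{i\eta_2}\big)d\tau\Big]\Big\rangle .
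$$
This functional is $3\beta K$-Lipschitz, and $\Phi(\theta,0)=g(2K|\cos\frac\theta2|)$. Since $g$ is convex and $g(0)=0$,
$$
\Phi(0,0)-\Phi(\theta,0)\ge\big(1-|\cos\tfrac\theta2|\big)\,g(2K)\ge\tfrac14(1-\cos\theta)\,g(2K).
$$
Choose $K$ large, and then $C_h$ large, both independently of $N$. Lemmas 3 and 4 give (ii).

**Step 4: low temperatures.** The charges $n_1$ are conserved. Summing over them leaves a rotor of self-capacitance $B$ (or $B_h$ for a hub), with an extra weight depending on its winding number:
$$
\sum_{n_1}e^{-\beta n_1^2/2(A_1+c)}\cos(2\pi\gamma n_1m)=\mathrm{const}\cdot[1+f(m)].
$$
At low $T$ we may take $f$ even and $0\le f\le\varepsilon$, where $\varepsilon=O(e^{-\beta/2(A_1+c)})$.

Expand $\prod_z[1+f(m_z)]$. This defines a random set $\mathcal F$ of islands at which $f$ is chosen. It contains any $r$ given islands with probability at most $\varepsilon^r$.

Given $\mathcal F$, the displacements $\phi_z(\tau)-\phi_z(0)$ for $z\in\mathcal F$ act as symmetric random phases. By Lemma 1(b), the system is weaker than the plain rotor network with $\mathcal F$ frozen.

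Apply Lemma 2 and average over $\mathcal F$. Since a walk visits each frozen island at most once, its averaged weight is bounded by taking $\chi=4B+\varepsilon\beta$ on cluster islands and $\chi_h=4B_h+\varepsilon\beta$ on hubs. Take $v=1$ on cluster islands and $v=\sqrt N$ on hubs. Then $Pv/v$ is at most, respectively,
$$
\tfrac12\chi\,\big(j+2K/\sqrt N\big)\qquad\text{and}\qquad2K\chi_h/\sqrt N .
$$
We have $\varepsilon\beta\to0$ as $T\to0$. By (8), both numbers are below some $\rho<1$ for all $T\le T_0$, if $T_0$ is small and $N$ is large.

**Step 5: high temperatures.** Freeze every island and use Lemma 2 with $v=1$. It applies as soon as $T>j+2K$. ∎

### C. Phase diagrams

We return to the square bilayer. Label the arrays so that $J_1\ge J_2>0$, and define
$$
g_\mu=\min\{J_\mu(A_\mu+c),\ J_1A\},\qquad J_{\rm x}=J_1J_2A .
$$

**Theorem 3.** *There is an absolute constant $R$ such that the following hold for all capacitances and all $T>0$.*

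*(i) If $g_\mu\ge R$ and $T\le J_\mu/R$, then $\phi_\mu$ is ordered and $\Upsilon_{\mu\mu}\ge J_\mu/R$.*

*(ii) If $g_\mu<1/16$ or $T>2J_\mu$, then $\phi_\mu$ is disordered.*

*(iii) Let $J_1A\le1/R$. Then both $\phi_1$ and $\phi_2$ are disordered, and $\Upsilon_{\mu\mu}+\Upsilon_{12}\to0$ for $\mu=1,2$. Furthermore:*

- *If $J_{\rm x}c\ge R$ and $T\le J_{\rm x}/R$, then $\varphi$ is ordered and $\Upsilon_{22}\ge J_{\rm x}/R$.*
- *If $J_{\rm x}c\le1/R$ or $T\ge RJ_{\rm x}$, then $\varphi$ is disordered and the whole matrix $\Upsilon$ tends to zero.*

*Proof.*

**Step 1: order of one array.** Set the other array's coupling to zero, and cut time into intervals of length $t_0=\Lambda_0/J_\mu$. By (2), the Brownian motions $\nabla_e\psi_\mu$ have joint covariance rate at most $8/B_\mu$ times the identity. Add noise to make them independent with exactly this rate.

Lemma 4 now applies to $\Phi=J_\mu\int_0^{t_0}\cos(\theta+\eta)\,d\tau$, with $\sigma^2=8\Lambda_0/J_\mu B_\mu$. There are $\lfloor\beta/t_0\rfloor$ independent intervals. Hence, if $J_\mu B_\mu$ and $J_\mu/T$ exceed an absolute constant,
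$$
G_\mu\ge G^V,\qquad\Upsilon_{\mu\mu}\ge\tfrac18T\lfloor\beta/t_0\rfloor\ge\frac1{16t_0}. \tag{9}
$$

**Step 2: order of the relative phase.** Suppose $c\ge2A_2$. Put $A'=\min\{A,1/J_1\}$ and $\tilde J=J_1J_2A'$. With $x=\dot\phi_1$ and $y=\dot\varphi$, the form $M$ satisfies
$$
A_1x^2+A_2(x+y)^2+cy^2\ge\tfrac12A'x^2+\tfrac12cy^2 .
$$
Cut time into intervals of length $t_0=rA'$. Choose the integer $r$ so that $\Lambda=\tilde Jt_0\in[\Lambda_0,\Lambda_0+1]$, which is possible because $\tilde JA'\le1$.

By (2), we can add noise so that each bond carries two independent Brownian motions. The first, $\vartheta$, replaces $\nabla\phi_1$ and has rate $16/A'$. The second, $\eta$, is the fluctuating part of $\nabla\varphi$ and has rate $16/c$. On each of the $r$ subintervals, also add an independent uniform phase to $\vartheta$. The bonds are now independent, with
$$
\Phi(\theta,\eta)=\ln\mathbb E_\vartheta\exp\int_0^{t_0}\big[J_1\cos\vartheta+J_2\cos(\vartheta+\theta+\eta)\big]d\tau .
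$$

We check the two hypotheses of Lemma 4. On each subinterval the exponent has modulus at most $2J_1A'\le2$, and $\vartheta(\tau)$ is uniform a priori. So $|\langle e^{i\vartheta(\tau)}\rangle|\le\mathrm{const}\cdot J_1A'$. This makes $\Phi$ Lipschitz with constant $\mathrm{const}\cdot J_1J_2A't_0=\mathrm{const}\cdot\Lambda$.

Next,
$$
\Phi(\theta,0)=r\,F\big(|J_1+J_2e^{i\theta}|\big),\qquad F(u)=\ln\mathbb E\exp\Big(u\int_0^{A'}\cos\vartheta\,d\tau\Big).
$$
We have $F'(0)=0$. For $uA'\le2$ the tilted density is at least $e^{-4}$, so the variance $F''(u)$ is at least $e^{-4}F''(0)=\kappa_5A'^2$, with $\kappa_5$ absolute. Therefore
$$
\Phi(0,0)-\Phi(\theta,0)\ge\kappa_5\,rA'^2J_1J_2(1-\cos\theta)=\kappa_5\Lambda(1-\cos\theta).
$$
Finally, $\sigma^2=16\Lambda/\tilde Jc$. Hence, if $\tilde Jc$ and $\tilde J/T$ exceed an absolute constant,
$$
G_-\ge G^V,\qquad\Upsilon_{22}\ge\frac1{16t_0}. \tag{10}
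$$

**Step 3: the ordered regions.** Since $g_1=J_1(A_1+\min\{c,A_2\})\le2J_1B_1$, the bound (9) proves (i) for array 1. If $c<2A_2$, then $g_2\le3J_2B_2$, and (9) proves it for array 2.

If $c\ge2A_2$ and $g_2\ge R$, then $g_1=J_1A\ge R$, $\tilde J=J_2$ and $J_2c\ge2R/3$. So (9) holds for array 1, and (10) holds as well. Lemma 1(c) gives $G_2\ge G_1^2G_-^2\ge(G^V)^4$, which completes (i).

In the ordered case of (iii), $\tilde J=J_{\rm x}$ and $c\ge R/J_{\rm x}\ge RA$. So (10) applies.

**Step 4: disorder of one array.** Constrain the other array's phases to be zero, and raise $C(k)$ to $M$. What remains is a rotor array of self-capacitance $A_\mu+c$. Lemma 2 applies if $8J_\mu(A_\mu+c)<1$. After freezing all islands, it also applies if $T>2J_\mu$.

Alternatively, impose $\phi_1=\phi_2$ and raise $C(k)$ to $M$. This gives one array of self-capacitance $A$ and coupling $J_1+J_2$, so Lemma 2 applies if $16J_1A<1$. This proves (ii).

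In the last case we also obtain $\Upsilon_{11}+2\Upsilon_{12}+\Upsilon_{22}\to0$. The matrix $\Upsilon$ is bounded, and it is positive semidefinite because $Z(a)\le Z(0)$. Hence $\Upsilon_{\mu\mu}+\Upsilon_{12}\to0$.

**Step 5: disorder of the relative phase.** Put $c'=c+2A$. In the variables of Step 2, $M\le2Ax^2+c'y^2$. We may therefore strengthen the system so that $\phi_1$ and $\varphi$ are a priori independent rotors, of self-capacitances $2A$ and $c'$.

Let $\kappa_6$ be a large constant. Divide the time circle into equal blocks of length $\tau_0$. Use one block if $\beta\le\kappa_6c'$, and take $\kappa_6c'\le\tau_0\le2\kappa_6c'$ otherwise. Impose $\phi_1=0$ on even sites at all times, and on odd sites at the ends of the blocks.

Integrating out $\phi_1$ gives one factor $F$ for each odd site and block. It depends on $\varphi$ at that site and its four neighbors, and it is invariant under their common rotation.

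By Lemma 1(a), $|\langle e^{i\phi_1(\tau)}\rangle|$ within this factor is bounded by its value in a constant field $8J_1$. The path removal of Lemma 2 bounds that value by $32J_1A+2e^{-d/4A}$, where $d$ is the distance from $\tau$ to the ends of the block. Integrating the derivative of $\ln F$ with respect to $J_2$ gives
$$
\big|\ln F-\ln F|_{J_2=0}\big|\le128J_{\rm x}\tau_0+64J_2A ,
$$
uniformly in $\varphi$ and in the twist of array 2. Under either hypothesis of the disordered case, this is as small as we wish for large $R$.

Take as variables the angles $\varphi$ at the block ends, together with the Brownian bridges between them. Each $F$ has the form $\mathrm{const}\cdot(1+f)$ with $f\ge0$ small. So does each heat kernel between consecutive angles, because $\kappa_6$ is large. For a single block the heat-kernel factor is constant.

Expand the product, and call a factor active when $f$ is chosen. Any $r$ given factors are all active with probability at most $(\max f)^r$. Each factor involves at most ten angles, and each angle belongs to at most ten factors. Long chains of active factors are therefore exponentially unlikely.

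Distinct clusters of active factors can be rotated independently. So $G_-(x,y)$ is at most the probability that $x$ and $y$ are connected, and it decays exponentially.

The twist can be gauged away on any cluster that does not wind around the torus. Thus $1-Z(\Theta_2)/Z(0)$ is exponentially small in $L$, and $\Upsilon_{22}\to0$. By Step 4 the remaining entries of $\Upsilon$ vanish too. ∎

Theorem 3 has two consequences for the setting of Ref. [1].

First, when array 1 is deep in its superconducting phase, array 2 is controlled by
$$
\frac1{J_2(A_2+c)}=\frac{\alpha_2}{1+(C_{s2}+C_{\rm int})/8C_{m2}} .
$$
Screening by array 1 thus makes array 2 superconducting at any $\alpha_2$, once $C_{\rm int}$ is large enough and $T\le J_2/R$.

Second, the ordered phase in (iii) has $\Upsilon_{11}=\Upsilon_{22}=-\Upsilon_{12}>0$ in the thermodynamic limit. This is the perfect drag predicted in Ref. [7]. Both arrays have exponentially decaying phase correlations there, so a positive helicity modulus of one array does not by itself establish that it superconducts.

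## IV. CONCLUSIONS

Capacitive coupling between two arrays can produce a true insulator–superconductor–normal sequence in two dimensions. In every network the effect is confined by Eq. (7) to a factor of four in $\alpha$, and $\epsilon^{-1}$ cannot reenter as a function of $\alpha$. For the square bilayer, the superconducting regions are set by $g_\mu$ and $T/J_\mu$, and the counterflow region by $J_{\rm x}C_{\rm int}$ and $T/J_{\rm x}$. The constants are uniform as $T\to0$ and as $C_s/C_m\to0$.

Theorem 2 uses a decorated lattice with $J_1=0$, and the constant $R$ in Theorem 3 has not been computed. We therefore neither prove nor exclude reentrance in temperature for the square bilayer at the parameters simulated in Ref. [1]. If it occurs there, it must obey Eq. (7).
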